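# Homotopy quotients by arbitrary Lie algebras of differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko, Shadrin and Tamaroff computed, in characteristic zero, the homotopy quotient of the operad of commutative algebras with one square-zero differential operator of order $k$. We compute it for an arbitrary dg Lie algebra of differential operators, over any principal ideal domain. For a Lie algebra graded by order, the answer is a hypercommutative operad with coefficients in the Chevalley–Eilenberg coalgebra. We also show that the formality found for one operator can fail, and give an exact criterion for it.

## 1. Introduction

**Previous results.** Drummond-Cole and Vallette [DV] proved that the homotopy quotient of the operad $\mathrm{BV}$ by its operator $\Delta$ is the hypercommutative operad. Khoroshkin, Markarian and Shadrin [KMS] gave an explicit quasi-isomorphism. The nonsymmetric version is in [DSV], and a version for commutative $\mathrm{BV}_\infty$-algebras is in [CW].

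Dotsenko, Shadrin and Tamaroff [DST] treated an operator $\Delta$ of any order $k$. They showed that the quotient is an operad $\mathrm{HyperCom}_k$ with zero differential, and proved the analogues for nonsymmetric operads and twisted associative algebras. More recently, Dotsenko, Hoefel, Shadrin and Solomadin [DHSS] computed the homotopy quotient of the $S^1$-framed little $2d$-disks operad, which involves homotopy circle actions "of order $(d+1)/d$". All these algebraic results concern a single circle action in characteristic zero.

**New results.**

1. We replace $\Delta$ by any dg Lie algebra of differential operators, of any degrees and orders. The quotient has an explicit model with a presentation and a monomial basis (Theorems A–C).
2. This holds over $\mathbb Z$ and over every field, in all three settings of [DST]. It therefore strengthens their theorems even for one operator.
3. For symmetric operads in characteristic zero and positively graded Lie algebras of finite type, the quotient is formal if and only if the Chevalley–Eilenberg algebra is formal (Theorem D).

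The proof does not use the earlier quotient theorems. It rests on a factorization in a group of formal diffeomorphisms, modelled on Barannikov's construction of flat coordinates [B] and on Givental's $J$-function. We also use Markl's description of higher braces by conjugation with the exponential [M].

## 2. Definitions and statements

Let $\Bbbk$ be a principal ideal domain. Degrees are homological and the Koszul sign rule is in force. A quasi-isomorphism between complexes of free $\Bbbk$-modules is a homotopy equivalence, so it is preserved by tensor products and base change.

### 2.1. The three settings

The inputs of an operation form a *shape* $\Gamma$, and its *arity* is $|\Gamma|$. Certain subsets of a shape are called *tubes*.

| Setting | Shapes | Tubes |
|---|---|---|
| (S) symmetric operads | nonempty finite sets | nonempty subsets |
| (N) nonsymmetric operads | nonempty finite ordered sets | nonempty intervals |
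| (T) twisted associative algebras | finite pointed sets $I\sqcup\{*\}$ | subsets containing $*$ |

We say "operad" in all three cases. A tube $S$ gives a composition $\circ_S:\mathcal O(\Gamma/S)\otimes\mathcal O(S)\to\mathcal O(\Gamma)$. In (T) this is the product, and our arity is one more than that of [DST].

A *pair* is a tube with two elements. A *partition* is a partition into tubes. In (T) we also allow singleton blocks other than $\{*\}$, into which only the identity is inserted. An operation $f_n$ of arity $n$ is *invariant* if it is fixed by automorphisms of its shape. It then defines $f_\Gamma$ whenever $|\Gamma|=n$.

Let $\mathrm{Com}$ have one invariant basis element $m_n$ of degree zero in each arity, with $m_1=\mathrm{id}$ and $m\circ_Sm=m$. We omit subscripts that are clear from context. This operad is generated by $m_2$, with the relation that $m_2\circ_em_2$ is independent of the pair $e$. In (N) it is the associative operad.

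The *braces* of a unary operation $D$ are defined recursively by
$$D\circ m_\Gamma=\sum_{S\text{ tube}}m\circ_S b_S(D).\tag{1}$$
We say that $D$ has *order at most $k$* if $b_{k+1}(D)=0$. The recursion (4) below shows that these are the Koszul, Börjeson and twisted braces used in [DST].

### 2.2. Families of operators

A *weighted coalgebra* is a coaugmented cocommutative dg coalgebra $C=\Bbbk1\oplus\bar C$ with a homogeneous basis of $\bar C$. Each basis element has an integer *weight* $w(c)\ge0$ and an integer *height* $h(c)\ge1$, subject to two conditions:

- $dc$ involves only basis elements of weight at most $w(c)$ and height at most $h(c)$;
- the reduced coproduct of $c$ involves only $c'\otimes c''$ with $w(c')+w(c'')\le w(c)$ and $h(c')+h(c'')<h(c)$.

Put $w(1)=h(1)=0$. Call $C$ *weight-graded* if the differential and coproduct preserve weight. Heights only encode conilpotence. Over a field, any conilpotent weight-graded coalgebra admits them: take $h=2\ell-1$, where $\ell$ is the level in the coradical filtration.

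For a dg operad $\mathcal O$, convolution makes $\operatorname{Hom}(C,\mathcal O)$ a dg operad, with differential $\partial f=df-(-1)^{|f|}fd_C$. We write $f^c=f(c)$, and regard $\mathcal O$ as a suboperad via the counit.

Let $\mathrm{BV}[C]$ be generated by $\mathrm{Com}$ and unary operations $\tau^c$ of degree $|c|-1$ and order at most $w(c)+1$, for $c$ in the basis of $\bar C$. Given a map $\mathrm{BV}[C]\to\mathcal P$, the *homotopy quotient* $\mathcal P/\!/C$ is obtained by freely adjoining unary operations $\Phi^c$ of degree $|c|$. With $\tau^1=0$ and $\Phi^1=\mathrm{id}$, the differentials are
$$\partial\tau=-\tau\tau,\qquad \partial\Phi=\Phi\tau.\tag{2}$$
Compatibility with the order conditions is checked in §4.1. This is the construction of [KMS, DST], where $\Phi$ is written as an exponential. It is the pushout along the standard acyclic free extension of the cobar algebra $\Omega C$.

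A *weighted dg Lie algebra* $\mathfrak g$ has a homogeneous basis with weights $w\ge0$, such that its structure operations do not increase total weight. Over a field, this amounts to an exhaustive filtration by subcomplexes $F_0\subset F_1\subset\cdots$ with $[F_i,F_j]\subset F_{i+j}$. Define
$$\mathrm{BV}_{\mathfrak g}=(\mathrm{Com}\vee U\mathfrak g)\big/\big(b_{w(\xi)+2}(\xi):\ \xi\text{ in the basis}\big).$$
Thus an element of weight $w$ acts with order at most $w+1$.

The Chevalley–Eilenberg coalgebra $C(\mathfrak g)$ is the divided power coalgebra on $s\mathfrak g$, exterior on odd generators. It is weighted: weights are additive, and a monomial of length $\ell$ has height $2\ell-1$. If $6$ is not invertible, a dg Lie structure means a Chevalley–Eilenberg differential $d_1+d_2$, with linear and quadratic parts, on this coalgebra. In particular, odd elements then have squares $\xi^{[2]}$, and $\xi^2=\xi^{[2]}$ in $U\mathfrak g$.

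By these definitions, $\mathrm{BV}_{\mathfrak g}$ is the quotient of $\mathrm{BV}[C(\mathfrak g)]$ by all $\tau^c$ and $d\tau^c$ with $c$ of length at least two. Put $\mathrm{BV}_{\mathfrak g}/\!/\mathfrak g=\mathrm{BV}_{\mathfrak g}/\!/C(\mathfrak g)$.

### 2.3. The theorems

A *forest monomial* in a family $Y$ of invariant operations is an expression $m_r(t_1,\dots,t_r)$, $r\ge1$, where the $t_i$ are tree monomials in $Y$, possibly trivial. Leaves are labelled, and monomials are taken up to sign. Formal forest monomials are a basis of $\mathrm{Com}\circ\mathcal T(Y)$, where $\mathcal T$ is the free operad functor.

**Theorem A.** *Let $C$ be a weighted coalgebra. There is a dg suboperad $\mathcal H[C]\subset\mathrm{BV}[C]/\!/C$ whose inclusion is a quasi-isomorphism. It is generated over $\mathrm{Com}$ by invariant operations*
$$Y_n^c\quad\text{of degree }|c|,\qquad c\text{ in the basis of }\bar C,\quad n\ge w(c)+2,$$
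*with defining relations (9) and differential (10). The forest monomials in these operations form a basis. If $d_C=0$, then $\mathcal H[C]$ has zero differential.*

For weight-graded $C$, define $\mathrm{HyperCom}[C]$ as follows. It has an invariant generator $F^c$ of arity $w(c)+2$ and degree $|c|$ for each basis element of $C$, including $1$. The differential is $dF^c=F^{dc}$. Regard $F_n$ as a map on $C$ that vanishes outside weight $n-2$. The relations say that, for every shape $\Gamma$, the convolution
$$\sum_{e\subseteq S\subsetneq\Gamma}F_{\Gamma/S}\circ_SF_S\quad\text{is independent of the pair }e.\tag{3}$$
These are the hypercommutative relations with coefficients in $C$.

**Theorem B.** *If $C$ is weight-graded, then $\mathcal H[C]\cong\mathrm{HyperCom}[C]$. The functor $\mathrm{HyperCom}[-]$ preserves quasi-isomorphisms. Over a field, $H_*(\mathrm{HyperCom}[C])\cong\mathrm{HyperCom}[H_*C]$ as operads.*

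**Theorem C.** *For every weighted dg Lie algebra $\mathfrak g$, the maps*
$$\mathrm{BV}[C(\mathfrak g)]\to\mathrm{BV}_{\mathfrak g},\qquad \mathcal H[C(\mathfrak g)]\to\mathrm{BV}_{\mathfrak g}/\!/\mathfrak g$$
*are quasi-isomorphisms. In particular, if $\mathfrak g$ is weight-graded, then*
$$\mathrm{BV}_{\mathfrak g}/\!/\mathfrak g\simeq\mathrm{HyperCom}[C(\mathfrak g)].$$

**Theorem D.** *Work in (S) over a field of characteristic zero. Let $\mathfrak g=\bigoplus_{w\ge1}\mathfrak g_w$ be a weight-graded dg Lie algebra with each $\mathfrak g_w$ finite-dimensional. Let $R$ be the weightwise dual of $C(\mathfrak g)$. Then the dg operad $\mathrm{BV}_{\mathfrak g}/\!/\mathfrak g$ is formal if and only if the dg algebra $R$ is formal.*

Neither formality condition in Theorem D is required to respect weights.

### 2.4. Examples

**Several operators.** Take anticommuting odd square-zero operators $\Delta_1,\dots,\Delta_r$ of orders $k_1,\dots,k_r$. The quotient has zero differential. Its generators $F^\alpha$, $\alpha\in\mathbb N^r$, have arity $2+\sum\alpha_i(k_i-1)$ and degree $\sum\alpha_i(|\Delta_i|+1)$.

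The case $r=1$, $|\Delta_1|=1$ gives the three main theorems of [DST], now over $\mathbb Z$. For $r=2$, orders $(1,2)$ and degrees $(1,-1)$ give the "extended hypercommutative operad". That operad is an auxiliary object in [DST], and it is thus itself a homotopy quotient.

**Arbitrary real order.** Let $C$ be the divided power coalgebra with basis $u_t$ of degree $2t$, and put $w(u_t)=\lfloor\lambda t\rfloor$ for a real $\lambda\ge0$. This describes homotopy circle actions whose $t$-th operator has order at most $1+\lfloor\lambda t\rfloor$. By Theorem A the quotient is formal in all three settings. Compare the fractional orders in [DHSS].

**Failure of formality.** Take two degree-zero operators of order two that commute with their commutator. Then $\mathfrak g$ is the Heisenberg algebra and $R=\Lambda(a,b,t)$, with $dt=ab$. The Massey product $\langle a,a,b\rangle=\pm[at]$ is nonzero and has no indeterminacy. By Theorem D, no operad with zero differential represents this quotient.

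## 3. Normal forms

In an operad under $\mathrm{Com}$, call invariant operations $(f_n)_{n\ge p}$ a *brace sequence* if, for $|\Gamma|>p$ and every pair $e$,
$$f_{\Gamma/e}\circ_em=f_\Gamma+\sum_{i\in e}m\circ_{\Gamma\setminus i}f_{\Gamma\setminus i}.\tag{4}$$
Terms in which $\Gamma\setminus i$ is not a tube are always omitted. The right side is thus a sum over the tubes of $\Gamma$ that map onto $\Gamma/e$.

More generally, for a tube $U$ of $\Gamma/e$ with $|U|\ge p$, a brace sequence satisfies
$$(m\circ_Uf_U)\circ_em=\sum_{S\text{ with image }U}m\circ_Sf_S.\tag{5}$$
If $U$ avoids the contracted pair, this follows from the relations of $\mathrm{Com}$. Otherwise it follows from (4) for the preimage of $U$.

**Lemma 1.**

(a) *The braces $(b_n(D))_{n\ge1}$ form a brace sequence.*

(b) *A composite of $m$'s and members of brace sequences is a linear combination of forest monomials in those sequences. In every term, each original vertex $f_n$ is replaced by a vertex $f_{n'}$ of the same sequence with $n'\ge n$.*

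(c) *Adjoin to $\mathrm{Com}$ unary operations $D_\alpha$, subject only to having order at most $k_\alpha\le\infty$. The forest monomials in the $b_n(D_\alpha)$ with $n\le k_\alpha$ form a basis of the resulting operad.*

*Proof.* (a) Induct on $|\Gamma|$. Expand both sides of $D\circ m_\Gamma=(D\circ m_{\Gamma/e})\circ_em$ by (1). Group the tubes on the left by their image $U$ in $\Gamma/e$. The terms with $U\ne\Gamma/e$ cancel by (5) and induction. What remains is (4).

(b) Iterating (5) gives
$$f_n(m_{B_1},\dots,m_{B_n})=\sum_{S\text{ meeting every }B_i}m\circ_Sf_S.$$
Induct on the composite. First rewrite the inputs of its root as forest monomials. If the root is an $m$, we are done. Otherwise apply the displayed identity, treating the trees of those forests as variables.

(c) First let all $k_\alpha=\infty$. The operad is then a coproduct, and has a basis of forest monomials in the operations $D_\alpha\circ m_n$. Fix the shape and the multiset of letters $D_\alpha$. This component is free of finite rank. The forest monomials in the braces span it by (b), and their number equals its rank. Hence they form a basis.

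By (b), the basis elements containing some $b_n(D_\alpha)$ with $n>k_\alpha$ span an ideal. By (4), this ideal is generated by the $b_{k_\alpha+1}(D_\alpha)$. The general case follows. ∎

## 4. The factorization

### 4.1. Series

A *series* is a sequence $f=(f_n)_{n\ge1}$ of invariant operations in $\operatorname{Hom}(C,\mathcal O)$. Define
$$(f\odot g)_\Gamma=\sum_{\pi=\{B_1,\dots,B_r\}}f_{\Gamma/\pi}(g_{B_1},\dots,g_{B_r}),\qquad (f\star v)_\Gamma=\sum_Sf_{\Gamma/S}\circ_Sv_S,$$
where $g$ has degree zero and $\pi$ runs over partitions. The product $\odot$ is associative, since both bracketings sum over a partition and a refinement of it.

For $c$ in the basis of $C$, assign to the component $f_n^c$ the *excess* $n-1-w(c)$ and the *size* $n-1+h(c)$. Say that $f$ has *excess at most $a$* if its components of larger excess vanish. By the conditions on $w$, these bounds add under operadic composition and are preserved by $\partial$.

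Let $G$ be the set of degree-zero series with $f_1^1=\mathrm{id}$. For $f,g\in G$ and a component of positive size,
$$(f\odot g)_n^c=f_n^c+g_n^c+(\text{composites of components of smaller size}).\tag{6}$$
Hence $G$ is a group, and the elements of excess at most $0$ form a subgroup $G_0$.

Call $f\in G$ *normalized* if all components of $f-\mathrm{id}$ of excess at most $0$ vanish. For each $K\in G$ there is a unique $Z\in G_0$ such that $K\odot Z$ is normalized. Indeed, (6) determines the components of $Z$ by induction on size.

Put $E=(m_n)_{n\ge1}\in G$ and $L_n^c=b_n(\tau^c)$. Equation (1) reads $\tau\star E=E\star L$. Before imposing any order conditions, we have
$$E\star(L\star L)=(E\star L)\star L=\tau\star(E\star L)=(\tau\tau)\star E=-E\star\partial L.$$
The first equality holds because $L$ is odd, so insertions into two disjoint tubes cancel in pairs. The map $v\mapsto E\star v$ is injective by induction on arity. Therefore
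$$\partial L=-L\star L.\tag{7}$$
The order conditions say exactly that $L$ has excess at most $0$. Modulo these conditions, $dL=-Ld_C-L\star L$ also has excess at most $0$. Thus the differential of $\mathrm{BV}[C]$ is well defined.

Now work in $\mathcal Q=\mathrm{BV}[C]/\!/C$. Define $Y$ and $Z$ by
$$K=E^{-1}\odot\Phi\odot E,\qquad Y=K\odot Z,\qquad Z\in G_0,\quad Y\text{ normalized}.\tag{8}$$
Since $K^1=\mathrm{id}$, also $Y^1=\mathrm{id}$. The remaining components of $Y$ are the operations $Y_n^c$ of Theorem A.

### 4.2. The relations

We need families $a_{\Gamma,p}\in\operatorname{Hom}(C,\mathcal O(\Gamma))$ depending naturally on a marked tube $p$. Call such a family *point-marked* if $|p|=1$, and *pair-marked* if $|p|=2$. For point-marked $a$, and $v$ of either kind, put
$$(a\cdot v)_{\Gamma,p}=\sum_{S\supseteq p}a_{\Gamma/S,[S]}\circ_Sv_{S,p}.$$
By operadic associativity, point-marked families form an associative algebra, and pair-marked families form a left module over it.

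A series $g$ gives a point-marked family $g'$ and a pair-marked family $g''$, both ignoring the marking. For $g\in G$, the family $g'$ is invertible by a geometric series, which is finite in each component. Define
$$Q(g)_{\Gamma,e}=\sum m_2(g_A,g_B),\qquad N(g)=(g')^{-1}\cdot\big(g''+Q(g)\big).$$
The sum is over the partitions $\Gamma=A\sqcup B$ that separate the two elements of $e$.

**Lemma 2.** *Let $P=E$ or $P=\Phi\odot E$. For $g\in G$ and $J=P\odot g$, we have $J''=J'\cdot N(g)$.*

*Proof.* Define a point-marked family $M$ by summing $P_{\Gamma/\pi}$ over the partitions $\pi$ having $p$ as a block, with the identity inserted at $p$ and $g$ inserted elsewhere. Isolating the block containing the marked point gives $J'=M\cdot g'$.

Now mark a pair $e$. The partitions in which $e$ lies in one block contribute $M\cdot g''$ to $J''$. In any other partition, $e$ meets two blocks $A,B$. They form a pair of $\Gamma/\pi$, and $A\cup B$ is a tube. Since $P$ factors through $m_2$ at every pair, these partitions contribute $M\cdot Q(g)$. Hence $J''=M\cdot(g''+Q(g))=J'\cdot N(g)$. ∎

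Apply the lemma to both expressions in
$$J:=E\odot Y=(\Phi\odot E)\odot Z.$$
Since $J'$ is invertible, $N(Y)=N(Z)$. Now $Z$ has excess at most $0$, and $m_2$ has excess $1$. So $N(Z)$ has excess at most $1$, which means
$$N(Y)_{\Gamma,e}^{\,c}=0\qquad\text{whenever }|\Gamma|\ge w(c)+3.\tag{9}$$
These equations involve only $m$ and the $Y_n^c$.

### 4.3. The differential

Adjoin a parameter $\epsilon$ of degree $1$ with $\epsilon^2=0$. The map $t(f)=f+\epsilon\partial f$ preserves operadic compositions, hence preserves $\odot$. For $f\in G$ and $v$ of degree $-1$, we have $f\odot(\mathrm{id}+\epsilon v)=f+\epsilon f\star v$.

From (2) and $\tau\star E=E\star L$ we get $tK=K\odot(\mathrm{id}+\epsilon L)$. Therefore
$$tY=Y\odot\big(Z^{-1}\odot(\mathrm{id}+\epsilon L)\odot tZ\big).$$
The parenthesis has the form $\mathrm{id}+\epsilon V$, and each of its factors has excess at most $0$. Thus
$$dY=Yd_C+Y\star V,\qquad V\text{ of excess at most }0.\tag{10}$$

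Since $Y$ is normalized, the components of $dY$ of excess at most $0$ vanish. Also, $(Y\star V)_n^c$ equals $V_n^c$ plus terms involving components of $V$ of smaller size. So (10) determines $V$ recursively as a combination of composites of the $Y_n^c$.

If $d_C$ preserves weight, then $Yd_C$ has no component of excess at most $0$. In that case $V=0$ and $dY_n^c=Y_n^{dc}$.

## 5. Proofs of Theorems A and B

### Proof of Theorem A

Let $\mathcal H[C]$ be the graded operad generated over $\mathrm{Com}$ by the $Y_n^c$, subject to (9). By §4.2 it maps to $\mathcal Q$.

Give $\tau^c$, $\Phi^c$ and $Y_n^c$ height $h(c)$, give $m$ height zero, and filter both operads by total height. These filtrations are increasing, exhaustive and bounded below. In any of our convolution formulas evaluated at $c$, terms using the reduced coproduct have height less than $h(c)$. Leading terms can therefore be computed as if every $c\in\bar C$ were primitive.

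Computed in this way, $E\odot K=\Phi\odot E$ gives $K_n^c\equiv b_n(\Phi^c)$, and (8) gives $Y^c\equiv K^c+Z^c$. Hence
$$Y_n^c\equiv b_n(\Phi^c)\quad\text{modulo lower height},\qquad n\ge w(c)+2.\tag{11}$$
Likewise, the leading part of (9) is
$$Y_\Gamma^c+\sum_{i\in e}m\circ_{\Gamma\setminus i}Y^c_{\Gamma\setminus i}-Y^c_{\Gamma/e}\circ_em=0.$$
So $(Y_n^c)_{n\ge w(c)+2}$ is a brace sequence in $\operatorname{gr}\mathcal H[C]$. By Lemma 1(b), forest monomials span $\operatorname{gr}\mathcal H[C]$. By (11) and Lemma 1(c), their images in $\operatorname{gr}\mathcal Q$ are linearly independent.

Consequently they form a basis of $\mathcal H[C]$, and $\mathcal H[C]\to\mathcal Q$ is injective. By §4.3 its image is a dg suboperad, with zero differential when $d_C=0$.

It remains to compare homology. Let $d_0$ be the height-preserving part of $d_C$. The differential on $\operatorname{gr}\mathcal Q$ is
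$$\Phi^c\mapsto\Phi^{d_0c}+\tau^c,\qquad \tau^c\mapsto-\tau^{d_0c}.$$
By Lemma 1(c), $\operatorname{gr}\mathcal Q=\mathrm{Com}\circ\mathcal T(B)$ as a complex. Here $B(n)$ has a basis consisting of all $b_n(\Phi^c)$ and of the $b_n(\tau^c)$ with $w(c)\ge n-1$. Similarly, $\operatorname{gr}\mathcal H[C]=\mathrm{Com}\circ\mathcal T(B_0)$, where $B_0(n)$ is spanned by the $b_n(\Phi^c)$ with $w(c)\le n-2$.

The quotient $B(n)/B_0(n)$ is a shifted cone of an identity map, so it is acyclic. Each component of $\mathrm{Com}\circ\mathcal T(B)$ is a direct sum of tensor products of the complexes $B(n)$. No coinvariants occur, because forests with labelled leaves have no nontrivial automorphisms. Hence $\operatorname{gr}\mathcal H[C]\to\operatorname{gr}\mathcal Q$ is a quasi-isomorphism, and so is $\mathcal H[C]\to\mathcal Q$. ∎

### Proof of Theorem B

Excess is now a grading. Both $E$ and $Y$ are normalized, so $J=E\odot Y$ decomposes by excess as
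$$J=\mathrm{id}+F+J_{[2]}+\cdots,$$
where $F^1=m_2$ and $F^c=Y^c_{w(c)+2}$.

The family $N(Y)=(J')^{-1}\cdot J''$ starts with $F''$ in excess $1$. By (9) it has no higher terms. Thus
$$J''=J'\cdot F''.\tag{12}$$
The excess-two part is $J_{[2]}''=F'\cdot F''$. Its left side does not depend on the marked pair, which proves (3). Together with §4.3, this gives a map of dg operads $\mathrm{HyperCom}[C]\to\mathcal H[C]$.

Filter $\mathrm{HyperCom}[C]$ by height. The relation (3) at $c=1$ is the relation of $\mathrm{Com}$ for $m_2=F^1$. For $c\ne1$, put $p=w(c)+2$. We claim that $f_p=F^c$ extends to a brace sequence in the associated graded operad.

Proceed by induction on $|\Gamma|$. Let $f_\Gamma^e$ be the value of $f_\Gamma$ forced by (4) for the pair $e$. It suffices to show that this is independent of $e$, since invariance then follows by naturality.

If $|\Gamma|=p+1$, the leading part of (3) says that
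$$f_p\circ_em+\sum_{i\notin e}m\circ_{\Gamma\setminus i}f_p$$
is independent of $e$. Subtracting $\sum_{i\in\Gamma}m\circ_{\Gamma\setminus i}f_p$ gives $f_\Gamma^e$, as required.

If $|\Gamma|\ge p+2$, choose a three-element tube $T\supset e$. Expand $(f_{\Gamma/T}\circ_{T/e}m)\circ_em$ by (4) and then (5). Only the definition of $f_\Gamma^e$ and instances of (4) in smaller arity are needed. The result is
$$f_{\Gamma/T}\circ_Tm=f_\Gamma^e+\sum_{\substack{S\ne\Gamma\\S\text{ maps onto }\Gamma/T}}m\circ_Sf_S.$$
So $f_\Gamma^e$ is the same for all pairs in $T$. In each setting, any two pairs are joined by a chain in which consecutive pairs lie in a common three-element tube. This proves the claim.

By Lemma 1(b), forest monomials in these sequences span $\operatorname{gr}\mathrm{HyperCom}[C]$. A brace sequence is determined by its first term, so they map to the basis of $\operatorname{gr}\mathcal H[C]$. Our map is therefore an isomorphism.

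Finally, (12) expresses $J$, and hence $Y=E^{-1}\odot J$, through $F$ by convolution formulas independent of $C$. We obtain a natural isomorphism of complexes
$$\mathrm{Com}\circ\mathcal T(W_C)\cong\mathrm{HyperCom}[C],\qquad W_C(n)=\bigoplus_{w\le n-2}\bar C_w.\tag{13}$$
It follows that $\mathrm{HyperCom}[-]$ preserves quasi-isomorphisms.

Over a field, passage to homology commutes with convolution of chain maps. So $F$ induces an operad map $\mathrm{HyperCom}[H_*C]\to H_*(\mathrm{HyperCom}[C])$, which sends $Y_n^{[c]}$ to $[Y_n^c]$. It is an isomorphism by (13) and the Künneth formula. ∎

## 6. Strict Lie algebra actions

We use the PBW criterion of Priddy and Hoffbeck [H], and include its proof to cover our ground ring.

Totally order the leaves of a tree monomial, and order the inputs of every subtree by their smallest leaves. In (T), monomials are words and only the inputs other than $*$ are ordered. Write $\mathbf D\mathcal P$ for the graded dual of the bar construction of $\mathcal P$. If $\mathcal P$ is graded by the number of generators, the *syzygy degree* of a bar element is its number of generators minus its number of bar vertices.

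**Lemma 3.** *Let $\mathcal P$ have zero differential, be generated by finitely many invariant operations in each arity, and be graded by the number of generators. Declare some two-vertex monomials normal. Assume that:*

- *the monomials all of whose two-vertex subtrees are normal form a basis;*
- *for some partial order, replacing a non-normal two-vertex subtree of any monomial by its normal expansion produces only smaller monomials.*

*Then the homology of $\mathbf D\mathcal P$ is free and concentrated in syzygy degree zero.*

*Proof.* Call an internal edge normal if its two-vertex subtree is normal. A basis element of the bar construction is a monomial $t$ together with a set of normal edges, namely those along which composition has been performed. Its syzygy degree is the size of that set. Each term of the differential either adds a normal edge or produces smaller monomials.

Filter using a linear extension of the order. The piece belonging to $t$ is the augmented cochain complex of the simplex on its normal edges. It is acyclic unless there are no such edges.

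For a fixed arity and number of generators, the bar complex is therefore a bounded complex of finite free modules, exact except at its first term. Such a complex splits. Dualizing gives the result. ∎

### Proof of Theorem C

Put $C=C(\mathfrak g)$. Write the differential of $\mathrm{BV}[C]$ as $d_1+d_2+d_\Omega$. The first two terms are induced by $d_C$, and the last by the coproduct. Give $\tau^c$ syzygy degree $\ell(c)-1$. Then $d_1$ preserves this degree, while $d_2$ and $d_\Omega$ lower it by one.

**Step 1: the homology of $d_\Omega$ is free and lies in syzygy degree zero.**

By Lemma 1(c) and (7),
$$(\mathrm{BV}[C],d_\Omega)=\mathrm{Com}\circ\mathcal T(L),\qquad d_\Omega L=-L\star L,$$
with generators $L_n^c$ for $n\le w(c)+1$. It suffices to treat $\mathcal T(L)$. This complex splits by multidegree in the basis of $\mathfrak g$, so we may assume that the basis is finite.

The graded dual $R$ of $C$ is then polynomial on its even variables and exterior on its odd variables. Define an operad $\mathcal S$ by $\mathcal S(n)=R_{\ge n-1}$, where the subscript denotes weight. All its operations are invariant, and every composition is multiplication in $R$. The formula for $d_\Omega$ identifies $\mathcal T(L)$ with $\mathbf D\mathcal S$. We check the hypotheses of Lemma 3.

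The generators of $\mathcal S$ are the symbols $(u,a)$ of arity $a+1$, where $u$ is a variable and $0\le a\le w(u)$. Order the variables, with those of weight zero last. Put $(u,a)<(v,b)$ if $u<v$, or if $u=v$ and $a>b$.

Call a two-vertex monomial with root $(u,a)$ and upper vertex $(v,b)$ normal if:

- $u\le v$, with strict inequality if $u$ is odd;
- $a=\min(w(u),a+b)$;
- the $a$ smallest inputs are attached directly to the root.

A monomial whose two-vertex subtrees are all normal is a chain $(u_1,a_1),\dots,(u_r,a_r)$ with increasing leaves and $u_1\le\cdots\le u_r$, with no odd variable repeated. Moreover, $a_j>0$ forces $a_i=w(u_i)$ for all $i<j$. This uses the fact that variables of weight zero come last. For every nonzero monomial $u_1\cdots u_r$ and every $1\le n\le1+\sum w(u_i)$, there is exactly one such chain of arity $n$. So these chains form a basis of $\mathcal S$.

Every non-normal two-vertex monomial is zero, or equals up to sign the normal one with the same variables and arity. We need an order that this replacement decreases.

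In (S) and (N), attach to each leaf the word of generators on the path from the root. Compare words by length and then lexicographically. Compare monomials lexicographically by their sequences of words.

In arity one, the replacement sorts two letters. In higher arity, the first input of the normal monomial has the one-letter word $(u,a)$, which is least possible. Among monomials with that root, attaching the first $a$ inputs to the root gives the least sequence. So the replacement is a strict decrease. It remains so inside a larger tree: the first leaf whose word changes is the smallest leaf above the first changed input, and its word decreases.

In (T), compare the words of generators lexicographically, and then the lists of labels read from the root, increasing within each generator. The replacement again gives a strict decrease. Lemma 3 completes Step 1.

**Step 2: restoring the differential.**

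Let $\mathcal F_p\subset\mathrm{BV}[C]$ be the part of total length at most $p$. The map $d_2$ lowers length. By Step 1 and long exact sequences, $(\mathcal F_p,d_2+d_\Omega)$ has homology only in syzygy degree zero. These homology groups $H_0(\mathcal F_p)$ form an increasing sequence with free successive quotients. Their union is $\mathrm{BV}_{\mathfrak g}$ by its presentation, so $\mathrm{BV}_{\mathfrak g}$ is free over $\Bbbk$.

Syzygy degree is bounded on $\mathcal F_p$. The bicomplex argument therefore shows that $\mathcal F_p\to H_0(\mathcal F_p)$ remains a quasi-isomorphism when $d_1$ is included. Passing to the union proves that $\mathrm{BV}[C]\to\mathrm{BV}_{\mathfrak g}$ is a quasi-isomorphism.

**Step 3: passing to quotients.**

For $\mathcal P=\mathrm{BV}[C]$ or $\mathrm{BV}_{\mathfrak g}$, filter $\mathcal P/\!/C$ by the total height of the letters $\Phi^c$. The associated graded operad is the coproduct of $\mathcal P$ with the free operad on the complex $(\bar C,d_0)$ in arity one. Its components are direct sums, over trees, of tensor products of components of $\mathcal P$ and copies of $\bar C$.

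By Step 2, $\mathrm{BV}[C]/\!/C\to\mathrm{BV}_{\mathfrak g}/\!/\mathfrak g$ is therefore a quasi-isomorphism. Theorems A and B finish the proof. ∎

## 7. The formality criterion

Assume the hypotheses of Theorem D, and put $C=C(\mathfrak g)$. By Theorem C, we may replace the homotopy quotient by $\mathrm{HyperCom}[C]$. For a weight-graded algebra or operad $X$, write $X\#R=\bigoplus_wX_w\otimes R_w$.

### 7.1. The Koszul dual

Let $\mathcal G$ be Getzler's gravity operad [G], regraded so that its invariant generators $g_n$, $n\ge2$, have degree $-1$ and weight $n-2$. Its relations, for $|\Gamma|\ge3$, are
$$g\circ_Sg=\sum_{e\subset S}g\circ_eg_2\quad(2<|S|<|\Gamma|),\qquad\sum_{e\subset\Gamma}g\circ_eg_2=0.\tag{14}$$
We use two known facts.

- These relations span the annihilator of the hypercommutative relations [G].
- A basis of $\mathcal G$ consists of the monomials in which every non-root vertex is binary and the last input of every vertex is a leaf [DK, Theorem 5.16 and Lemma 5.17].

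Use (14) to eliminate the non-normal two-vertex subtrees. Each step does one of the following:

1. It lowers the number of nonbinary vertices.
2. It preserves that number and raises the sum, over nonbinary vertices, of the number of leaves above the vertex.
3. It preserves both numbers and raises the sequence of path words used in §6.

These three statistics give an order as in Lemma 3.

Since $R_0=\Bbbk$, a basis of $\mathcal G\#R$ is obtained by labelling the root $g_{w+2}$ of each normal monomial by a basis element of $R_w$. Order labelled monomials by forgetting their labels. Then Lemma 3 applies to $\mathcal G\#R$ with $d_R$ ignored.

The homology of $\mathbf D(\mathcal G\#R)$ in syzygy degree zero is generated by the spaces $C_w$ in arity $w+2$. Its relations are the image of the transpose of
$$(g\otimes r)\circ_S(g\otimes r')=\pm(g\circ_Sg)\otimes rr'.$$
By the first fact above, they are the hypercommutative relations combined with the coproduct of $C$, which are exactly (3). Restoring $d_R$ gives a finite bicomplex in each arity. Hence there is a quasi-isomorphism
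$$\mathbf D(\mathcal G\#R)\longrightarrow\mathrm{HyperCom}[C].\tag{15}$$
The same argument applies to $H_*R$ and $H_*C$.

### 7.2. Formality of the quotient implies formality of $R$

The source of (15) is cofibrant. If $\mathrm{HyperCom}[C]$ is formal, Theorem B therefore gives quasi-isomorphisms
$$\mathbf D(\mathcal G\#R)\longrightarrow\mathrm{HyperCom}[H_*C]\longleftarrow\mathbf D(\mathcal G\#H_*R).$$
These operads are finite-dimensional in each arity and equal to $\Bbbk$ in arity one. On such operads, $\mathbf D$ preserves quasi-isomorphisms and $\mathbf D\mathbf D\mathcal P\simeq\mathcal P$ [LV, Chapter 6]. Thus $\mathcal G\#R\simeq\mathcal G\#H_*R$.

Let $U$ have a basis $x,y$ of degrees $0,1$. For a dg operad $\mathcal P$, put
$$\mathsf A(\mathcal P)=\bigoplus_{n\ge0}\mathcal P(n+1)\otimes_{S_n}U^{\otimes n}.$$
Composition in the last input makes this a dg associative algebra. The functor $\mathsf A$ preserves quasi-isomorphisms in characteristic zero. So $\mathsf A(\mathcal G\#R)=\mathsf A(\mathcal G)\#R$ is formal.

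We claim that $\Bbbk[z]$, with $z$ of degree $0$ and weight $1$, is a retract of $\mathsf A(\mathcal G)$ as a weight-graded algebra.

Let $\Lambda$ be the free unital graded commutative algebra on $U\oplus\delta U$, with its square-zero derivation $\delta$ of degree $-1$. Give $U$ weight $1$ and $\delta U$ weight $0$. On $U\oplus\Lambda$, define graded symmetric operations by
$$g_{n+1}(v_1,\dots,v_n,\omega)=\delta(v_1\cdots v_n)\,\omega,$$
and let them vanish unless exactly one argument lies in the summand $\Lambda$.

These operations satisfy (14). Indeed, $g\circ_Sg$ vanishes unless there is exactly one argument $\omega$ in $\Lambda$ and $S$ contains it. In that case it multiplies $\omega$ by
$$\delta\Big(\sum_{j\in S\setminus\{\omega\}}\delta_j(v_1\cdots v_n)\Big),$$
where $\delta_j$ differentiates only the $j$-th factor, with its Koszul sign. This gives the first relation in (14). The second follows from $\delta^2=0$.

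We obtain a weight-preserving homomorphism $\mathsf A(\mathcal G)\to\Lambda$. Compose it with
$$x\mapsto z,\qquad\delta y\mapsto1,\qquad y\mapsto 0,\qquad\delta x\mapsto0.$$
The element $g_3(x,y,-)$ has degree $0$ and weight $1$, and maps to $z$. It defines a section, which proves the claim.

Hence $R=\Bbbk[z]\#R$ is a retract of the formal dg algebra $A=\mathsf A(\mathcal G)\#R$. Choose an $A_\infty$-morphism $H_*A\rightsquigarrow A$ inducing the identity on homology. The composite
$$H_*R\to H_*A\rightsquigarrow A\to R$$
also induces the identity. So $R$ is formal.

### 7.3. The converse

We use two results of Campos, Petersen, Robert-Nicoud and Wierstra, valid in characteristic zero.

- Commutative dg algebras that are quasi-isomorphic as associative algebras are quasi-isomorphic as commutative algebras [CPRW, Theorem A]. The case of formality is due to Saleh.
- Let $\mathfrak h\subset\mathfrak k$ be complete dg Lie algebras, with $\mathfrak h$ a retract of $\mathfrak k$ as a filtered $\mathfrak h$-module. Then Maurer–Cartan elements of $\mathfrak h$ that are gauge equivalent in $\mathfrak k$ are gauge equivalent in $\mathfrak h$ [CPRW, Theorem 1.7].

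Suppose that $R$ is formal. Homotopy transfer gives a weight-preserving minimal $C_\infty$-structure $\mu$ on $H_*R$. By the first result, $\mu$ is gauge equivalent to its binary part in the complete Lie algebra $\mathfrak k$ of Harrison cochains of arity at least two.

The weight-preserving cochains form a subalgebra $\mathfrak h$. Taking the weight-preserving component of a cochain is a filtered $\mathfrak h$-module retraction. By the second result, the gauge equivalence can be chosen to preserve weight.

Restrict to positive weights, apply bar–cobar rectification, and adjoin units. This gives a zigzag of weight-preserving quasi-isomorphisms of commutative dg algebras between $R$ and $H_*R$. Every algebra in it has finite-dimensional weight components and equals $\Bbbk$ in weight zero. Dualizing and applying Theorem B gives
$$\mathrm{HyperCom}[C]\simeq\mathrm{HyperCom}[H_*C].$$
The right side has zero differential. This proves Theorem D. ∎

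## References

[B] S. Barannikov, *Quantum periods, I. Semi-infinite variations of Hodge structures*, Int. Math. Res. Not. (2001).

[CPRW] R. Campos, D. Petersen, D. Robert-Nicoud, F. Wierstra, *Lie, associative and commutative quasi-isomorphism*, Acta Math. (2024); arXiv:1904.03585.

[CW] J. Cirici, S. O. Wilson, *Homotopy BV-algebras in Hermitian geometry*, arXiv:2403.12314.

[DHSS] V. Dotsenko, E. Hoefel, S. Shadrin, G. Solomadin, *Operads of moduli spaces of points in $\mathbb C^d$ revisited*, arXiv:2509.20331.

[DK] V. Dotsenko, A. Khoroshkin, *Quillen homology for operads via Gröbner bases*, Doc. Math. 18 (2013); arXiv:1203.5053.

[DST] V. Dotsenko, S. Shadrin, P. Tamaroff, *Generalized cohomological field theories in the higher order formalism*, Comm. Math. Phys. 399 (2023), 1439–1500; arXiv:2112.06015.

[DSV] V. Dotsenko, S. Shadrin, B. Vallette, *Toric varieties of Loday's associahedra and noncommutative cohomological field theories*, J. Topol. 12 (2019); arXiv:1510.03261.

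[DV] G. C. Drummond-Cole, B. Vallette, *The minimal model for the Batalin–Vilkovisky operad*, Selecta Math. 19 (2013); arXiv:1105.2008.

[G] E. Getzler, *Operads and moduli spaces of genus 0 Riemann surfaces*, in *The Moduli Space of Curves*, Birkhäuser, 1995.

[H] E. Hoffbeck, *A Poincaré–Birkhoff–Witt criterion for Koszul operads*, Manuscripta Math. 131 (2010).

[KMS] A. Khoroshkin, N. Markarian, S. Shadrin, *Hypercommutative operad as a homotopy quotient of BV*, Comm. Math. Phys. 322 (2013); arXiv:1206.3749.

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[M] M. Markl, *Higher braces via formal (non)commutative geometry*, arXiv:1411.6964.
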